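# The stability threshold of the Arrow–Hurwicz method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Arrow–Hurwicz method with constant steps τ, σ has bounded iterates on every convex–concave problem with bilinear coupling L and a saddle point if and only if τσ‖L‖² < 2. In this range the averages converge weakly and their gap is O(1/n). No bounded domain, Lipschitz continuity or strong convexity is assumed. The same argument shows that the Chambolle–Pock method converges for every extrapolation parameter 0 < θ ≤ 1/2 when τσ‖L‖² < 2.

## 1. Introduction

Let 𝒳 and 𝒴 be real Hilbert spaces. Let f and g be proper, convex and lower semicontinuous, and let L: 𝒳 → 𝒴 be bounded and linear. To find a saddle point of

$$\mathcal L(x,y)=f(x)+\langle Lx,y\rangle-g(y),$$

consider the iteration

$$
\begin{aligned}
y_k&=\operatorname{prox}_{\sigma g}\big(y_{k-1}+\sigma L(x_{k-1}+\theta(x_{k-1}-x_{k-2}))\big),\\
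x_k&=\operatorname{prox}_{\tau f}(x_{k-1}-\tau L^*y_k),\qquad k\ge1,
\end{aligned}\tag{1}
$$

with $x_{-1}=x_0$. Any other choice of $x_{-1}$ can be absorbed into $y_0$, so (1) also covers the version that updates x first.

For θ = 0 this is the Arrow–Hurwicz method [1]. If f and g are also indicator functions, it is alternating projected gradient descent–ascent. For θ > 0 it is the Chambolle–Pock method [4].

### Previous results

For θ = 0 the iterates need not converge [7], so the basic questions are whether they stay bounded and whether their averages converge. The known positive results need extra assumptions.

- Chambolle and Pock [4, §3.2] obtained an $O(n^{-1/2})$ ergodic rate under a boundedness assumption.
- He, You and Yuan [8] proved convergence when one function is strongly convex. Bailey, Gidel and Piliouras [2] treated unconstrained bilinear games.
- Nan, Iyengar, Kroer and Das Gupta [12] proved an O(1/n) rate for matrix games. Their step size must satisfy $\tau=\sigma\le\delta_{GT}/(2\sqrt2\|L\|)$, where $\delta_{GT}\le1$ depends on an equilibrium and can be arbitrarily small.
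- The recent report [11, Table 78] gives an O(1/n) bound for bounded convex domains with Lipschitz terms. We do not claim the order 1/n in that setting as new.

For θ > 1/2, Banert, Upadhyaya and Giselsson [3] proved weak convergence when τσ‖L‖² < 4/(1+2θ). Their example shows that this bound cannot be exceeded for any θ > 0. For 0 < θ ≤ 1/2, the best known condition is due to Upadhyaya [13]:

$$\tau\sigma\|L\|^2<\frac{4\theta(2-\theta)}{1-2\theta+9\theta^2-4\theta^3}.$$

The right side is always below 2 on this interval, and it tends to zero with θ.

### New results

Write $z_k=(x_k,y_k)$, $\bar z_n=\frac1n\sum_{k=1}^nz_k$ and $\|z\|^2=\|x\|^2/\tau+\|y\|^2/\sigma$.

**Theorem 1.** Fix γ ∈ [1,2) and put δ = 1 − γ/2. Suppose that τσ‖L‖² ≤ γ and 0 ≤ θ ≤ 1/2.

(a) There is a constant $C_\gamma$, depending only on γ, such that every saddle point $z^\star$ satisfies
$$\sup_k\|z_k-z^\star\|\le C_\gamma\|z_0-z^\star\|.$$

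(b) There is an absolute constant C such that, for all n ≥ 1 and $z'=(x',y')\in\operatorname{dom}f\times\operatorname{dom}g$,
$$\mathcal L(\bar x_n,y')-\mathcal L(x',\bar y_n)\le \frac{C\log(1/\delta)}{\delta\,n}\max_{0\le k\le n}\|z_k-z'\|^2.$$
If a saddle point exists, (a) bounds the maximum independently of n.

(c) If a saddle point exists, then $\bar z_n$ converges weakly to a saddle point. If also θ > 0, then so does $z_k$.

**Theorem 2.**

(a) Let γ > 2. For θ = 0 and all sufficiently small θ > 0, the following exist on ℝ⁴ × ℝ⁴ with τσ‖L‖² = γ:

- a bilinear game on two polytopes, with a trajectory for which the duality gap of $\bar z_n$ tends to a positive number;
- a problem with a unique saddle point, with a trajectory for which $z_n$ and $\bar z_n$ grow exponentially.

(b) For θ = 0 and τσ‖L‖² = 2, there is a problem with a saddle point and a trajectory for which $z_n$ and $\bar z_n$ are unbounded.

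Thus the exact condition for the Arrow–Hurwicz method is τσ‖L‖² < 2, both for boundedness and for ergodic convergence. Together with [3], Theorem 1 also shows that the Chambolle–Pock iterates converge whenever

$$\theta>0,\qquad \tau\sigma\|L\|^2<\min\{2,\ 4/(1+2\theta)\}.$$

### Method

Our argument has a parallel in the local analysis of Liang, Fadili and Peyré [10]. Under nondegeneracy, primal–dual iterations identify active manifolds and then linearize. In the polyhedral case, the singular values $s_j$ of L compressed to these manifolds split the linearization into 2×2 blocks. For θ = 0 their eigenvalues are $e^{\pm it}$, where $2\sin(t/2)=\sqrt{\tau\sigma}\,s_j$ [10, Remark 3.9].

If τσ‖L‖² < 2, all these frequencies lie in the band |t| < π/2, whichever manifolds are active. We sum subgradient inequalities with weights whose quadratic form vanishes on the occupied band and is nonnegative elsewhere. In Theorem 2(a), a nondegeneracy condition like that of [10] holds along a periodic orbit.

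Weights of this kind are called Zames–Falb multipliers [14, 15]; see [9] for their use in optimization. Counterexamples built from roots of unity appear in [6].

## 2. Preliminaries

Rescaling x and y, we assume τ = σ = 1. Then (1) says that

$$
\begin{aligned}
a_k&:=x_{k-1}-x_k-L^*y_k\in\partial f(x_k),\\
b_k&:=y_{k-1}-y_k+L\big((1+\theta)x_{k-1}-\theta x_{k-2}\big)\in\partial g(y_k).
\end{aligned}\tag{2}
$$

Put $v_k=(a_k,b_k)$. Let w be the delay, $(wu)_k=u_{k-1}$, and let d = 1 − w. Then $v_k=-(Az)_k$ for k ≥ 1, where

$$A=A_0+A_1w+A_2w^2=\begin{pmatrix}d&L^*\\-w(1+\theta d)L&d\end{pmatrix}.$$

The operator $K=A_0+A_1+A_2$, given by $K(x,y)=(L^*y,-Lx)$, is skew.

**Centering.** Given $z'\in\operatorname{dom}f\times\operatorname{dom}g$, the sequence $z_k-z'$ satisfies (1) for the functions

$$f(x'+x)-f(x')+\langle Lx,y'\rangle,\qquad g(y'+y)-g(y')-\langle Lx',y\rangle.$$

Under this change $v_k$ becomes $v_k+Kz'$, and the gap $\mathcal L(x_k,y')-\mathcal L(x',y_k)$ becomes $f(x_k)+g(y_k)$. After centering, f(0) = g(0) = 0. If z′ is a saddle point, then also f, g ≥ 0.

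**Lemma 3.** Let F be convex with F(0) = 0, and let $(x_k)$ and $(a_k)$ be bounded sequences with $a_k\in\partial F(x_k)$. Let W be an absolutely summable matrix with nonpositive off-diagonal entries and nonnegative row sums. Then

$$\sum_{k,l}W_{kl}\langle a_k,x_l\rangle\ge\sum_l\Big(\sum_kW_{kl}\Big)F(x_l).$$

*Proof.* Write
$$\sum_lW_{kl}\langle a_k,x_l\rangle=\Big(\sum_lW_{kl}\Big)\langle a_k,x_k\rangle+\sum_{l\ne k}|W_{kl}|\langle a_k,x_k-x_l\rangle.$$
Use $\langle a_k,x_k\rangle\ge F(x_k)$ and $\langle a_k,x_k-x_l\rangle\ge F(x_k)-F(x_l)$, and sum over k. The same inequalities show that $F(x_k)$ is bounded, so all sums converge absolutely. ∎

Call a real filter $M=\sum_{j\in\mathbb Z}M_jw^j$ *admissible* if

$$M_j\le0\ \ (j\ne0),\qquad \sum_jM_j>0,\qquad \sum_j|j||M_j|<\infty.$$

We identify a filter with its symbol at $w=e^{-it}$. A bar on a symbol denotes complex conjugation.

For a pair Π = diag(M,N), define two quadratic forms on $\ell^2(\mathbb Z;\mathcal X\times\mathcal Y)$:

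$$D(u)=\langle Au,\Pi u\rangle,\qquad B(u)=-\langle(A_1w+2A_2w^2)u,\Pi u\rangle.$$

## 3. The multipliers

In Sections 3–6 we assume the hypotheses of Theorem 1. In particular, 0 < δ ≤ 1/2. For 0 ≤ t ≤ π, put

$$S=2\sin(t/2),\qquad e^{it/2}M=\varphi+i\psi,$$

with φ and ψ real.

### 3.1 The filter M for 0 ≤ θ ≤ 1/4

Define a continuous function $m^0$ by $m^0(t+2\pi)=-m^0(t)$ and

$$m^0(t)=\sin|t|+i\sqrt2\,(-\cos t)_+\qquad(-\pi/2\le t\le3\pi/2).$$

Its expansion is $m^0(t)=\sum_jM^0_je^{-i(j-1/2)t}$. With ν = j − 1/2, the coefficients are

$$M_j^0=\frac1\pi\left[\int_0^\pi\sin t\cos\nu t\,dt+\sqrt2\int_{\pi/2}^\pi\cos t\sin\nu t\,dt\right]=\frac{1-\sqrt2\sin(\nu\pi/2)}{\pi(1-\nu^2)}.$$

The numerator is always 0 or 2. Hence $M^0_j\le0$ for j ≠ 0. Also $M^0_0=8/(3\pi)$ and $M^0_{-1}=-8/(5\pi)$.

We now smooth $m^0$. Let ξ be the sum of two independent uniform variables on [−δ/2, δ/2], and set

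$$h(\nu)=\mathbb E\cos\nu\xi=\Big(\frac{\sin(\nu\delta/2)}{\nu\delta/2}\Big)^2,\qquad M_j=M_j^0\,\frac{h(j-1/2)}{h(1)}.$$

Then $\varphi+i\psi=\mathbb E\,m^0(t+\xi)/h(1)$. For j ≠ 0 we have $M_j\le0$ and $|M_j|\le C\min(j^{-2},\delta^{-2}j^{-4})$. Since $\mathbb E|\xi|=\delta/3$,

$$\mu:=\sum_jM_j=\frac{\mathbb E\sin|\xi|}{h(1)}\ge\frac\delta5.$$

Moreover, $-M_{-1}/M_0\ge\frac35\cos\frac34>\frac13$.

The functions φ and ψ have the following properties on [0,π].

- **(P1)** φ > 0 on [0,π), and φ = sin t on [δ,π].
- **(P2)** ψ = 0 on [0, π/2 − δ], and ψ > 0 on (π/2 − δ, π]. Wherever ψ > 0, we have S² > 2 − 2 sin δ ≥ γ.
- **(P3)** $\psi\le\sqrt2\,\big((-\cos t)_++1/8\big)$.

The first two follow directly from the averaging formula. For (P3), use
$$(-\cos(t+\xi))_+\le(-\cos t)_+\cos\xi+(\sin\xi)_+$$
and $\mathbb E(\sin\xi)_+/h(1)\le1/(12\cos\frac12)<1/8$.

### 3.2 The filter M for 1/4 ≤ θ ≤ 1/2

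Take
$$M=10-6w^{-1}-w^2-w^3.$$
Its sum is μ = 2, and $-M_{-1}/M_0>1/3$. With s = sin²(t/2),

$$\psi=16s^{5/2},\qquad\varphi=(2+40s-16s^2)\cos(t/2).\tag{3}$$

At θ = 1/4 either filter may be used.

### 3.3 The filter N

In both cases put $N=M/(1+\theta\bar d)$. With r = θ/(1+θ) ≤ 1/3,

$$N_j=(1-r)\sum_{m\ge0}r^mM_{j+m}.$$

This is nonpositive for j > 0. It is also nonpositive for j < 0, because $M_{-1}+rM_0\le0$. Thus M and N are admissible and have the same sum μ. With an absolute constant C,

$$\mu\ge\frac\delta5,\qquad\sum_j(|M_j|+|N_j|)\le C,\qquad\sum_j|j|(|M_j|+|N_j|)\le C\log\frac1\delta.\tag{4}$$

**Proposition 4.** For this pair and every $u=(x,y)\in\ell^2$:

(i) D(u) ≥ 0.

(ii) If θ > 0, then $D(u)\ge c_{\gamma,\theta}\|dy\|^2$ for some $c_{\gamma,\theta}>0$.

(iii) $\kappa D(u)+B(u)\ge c\|u\|^2$ for some κ, c > 0 depending only on γ.

*Proof.* By Parseval's identity and conjugation symmetry, it suffices to work at each frequency t ∈ [0,π]. We complexify the spaces, with inner products linear in the first argument. For any pair of filters, the symbol of D is

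$$\operatorname{Re}(d\bar M)\|x\|^2+\operatorname{Re}(d\bar N)\|y\|^2+\operatorname{Re}\big[(M-w(1+\theta d)\bar N)\langle Lx,y\rangle\big].\tag{5}$$

For our pair, the cross coefficient is $M-w\bar M=2ie^{-it/2}\psi$. Also $d=iSe^{-it/2}$ and $|1+\theta d|^2=1+\theta(1+\theta)S^2$. Put

$$\psi_N=\operatorname{Im}(e^{it/2}N)=\frac{\psi(1+\theta S^2/2)+\theta\varphi\sin t}{|1+\theta d|^2},\qquad G=S^2\psi_N-\gamma\psi.$$

With X = ‖x‖ and Y = ‖y‖, the symbol (5) is at least

$$D^\flat:=S\psi X^2+S\psi_NY^2-2\sqrt\gamma\,\psi XY.$$

This vanishes at t = 0. For t > 0,

$$D^\flat=S\psi\Big(X-\frac{\sqrt\gamma}{S}Y\Big)^2+\frac GS\,Y^2.\tag{6}$$

We claim that, on (0,π]:

$$G\ge0;\qquad G>0\ \text{ wherever }\psi>0;\qquad G\ge c_{\gamma,\theta}S^3\ \text{ if }\theta>0.\tag{7}$$

This will prove (i) and (ii). It suffices to check (7) for $H=|1+\theta d|^2G$, which equals

$$H=\theta S^2\varphi\sin t+\psi(S^2-\gamma)+\theta S^2\psi\big(S^2/2-\gamma(1+\theta)\big).$$

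*Case θ = 0.* Here H = ψ(S² − γ), and (P2) gives (7).

*Case 0 < θ ≤ 1/4.* We have θS² ≤ 1, ψ(S² − γ) ≥ 0 and γ(2+θ) ≤ 9/2. Therefore

$$H\ge\theta S^2J,\qquad J:=\varphi\sin t-3\psi\,(\tfrac12+\cos t).$$

- On (0, π/3], we have ψ = 0, so J = φ sin t > 0.
- On [π/3, 2π/3], we have φ sin t ≥ 3/4. By (P3), $3\psi(\frac12+\cos t)\le3\sqrt2/8<3/4$.
- On (2π/3, π], we have ψ > 0 and cos t < −1/2, so J > 0.

Since J is continuous and φ(0) = μ > 0, it follows that $J\ge c_\gamma S$. This gives (7).

*Case 1/4 ≤ θ ≤ 1/2.* Substituting (3) gives

$$H=16s^{3/2}Q_\theta(s)+(2-\gamma)|1+\theta d|^2\psi,$$
$$Q_\theta(s)=\theta(1-s)(1+20s-16s^2)-2s+(4-8\theta^2)s^2.$$

The function $Q_\theta$ is concave in θ, and

$$Q_{1/4}=\tfrac14\big(1+11s(1-s)^2+5s^3\big),\qquad Q_{1/2}=\tfrac12(1-s)\big(1+16s(1-s)\big).$$

Hence $H\ge4s^{3/2}(1-s)+16(2-\gamma)s^{5/2}$, which gives (7).

*Proof of (iii).* The symbol of B is at least

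$$B^\flat:=\operatorname{Re}(w\bar M)X^2+\operatorname{Re}(w\bar N)Y^2-\sqrt\gamma\,|1+\theta-2\theta w|\,|N|\,XY.$$

Normalize X² + Y² = 1. We show that $D^\flat=0$ implies $B^\flat>0$.

At t = 0, we have $B^\flat=\mu(1-\sqrt\gamma(1-\theta)XY)>0$. If t > 0 and $D^\flat=0$, then (6) and (7) force ψ = 0. Hence t < π/2 and φ > 0, and there are two possibilities.

- If θ > 0, then also Y = 0, and $B^\flat=\varphi\cos(t/2)>0$.
- If θ = 0, then N = M, and $B^\flat\ge\varphi(\cos(t/2)-\sqrt\gamma/2)>0$.

For each of the two closed θ-intervals, (θ,t,X,Y) ranges over a compact set. On its compact subset $\{B^\flat\le0\}$, the function $D^\flat$ is bounded below by a positive number. Thus $\kappa D^\flat+B^\flat$ has a positive minimum when κ is large. ∎

## 4. The gap bound

Center at z′ and let $R=\max_{0\le k\le n}\|z_k\|$. Let $\tilde z$ and $\tilde v$ equal z and v on [1,n], and zero elsewhere. Then

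$$\tilde v=-A\tilde z+\zeta,$$

where ζ is supported on {1, 2, n+1, n+2} and $\|\zeta_k\|\le CR$. By (4),

$$\langle\tilde v,\Pi\tilde z\rangle\le-D(\tilde z)+CR^2.$$

Apply Lemma 3 to the n×n matrices $(M_{k-l})-\mu I$ and $(N_{k-l})-\mu I$. Their row sums are nonnegative. Their column sums $e_k$ and $e'_k$ are also nonnegative, and

$$\sum_k(e_k+e_k')\le\sum_j|j|(|M_j|+|N_j|)\le C\log(1/\delta).$$

We obtain

$$\mu\sum_{k=1}^n\langle v_k,z_k\rangle+\sum_{k=1}^n\big(e_kf(x_k)+e_k'g(y_k)\big)+D(\tilde z)\le CR^2.\tag{8}$$

Here C is absolute. The same derivation gives (8) for any admissible pair with equal sums, with C depending on the pair.

**Proof of Theorem 1(b).** Put $E=\sum_{k=1}^n(f(x_k)+g(y_k))$. By convexity, the gap of the average is at most E/n. We may therefore assume E > 0.

Choose l with $f(x_l)+g(y_l)>0$. Then $f(x_l)>-g(y_l)\ge-\langle b_l,y_l\rangle$. For every k ∈ [1,n], it follows that

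$$f(x_k)\ge f(x_l)+\langle a_l,x_k-x_l\rangle\ge-CR^2.$$

Likewise $g(y_k)\ge-CR^2$. Since $E\le\sum_k\langle v_k,z_k\rangle$ and D ≥ 0, inequality (8) gives $\mu E\le C\log(1/\delta)R^2$. Finally, μ ≥ δ/5. ∎

## 5. Stability

We prove Theorem 1(a). Center at $z^\star$, so that f, g ≥ 0. In this section constants depend only on γ.

**Step 1: reduction to a bounded trajectory.** Take any finite initial segment of the trajectory. Add to f and g the indicators of closed balls about 0 that contain this segment. The segment is unchanged, 0 remains a saddle point, and the whole new trajectory is bounded. So it suffices to prove the estimate for bounded trajectories, with a constant independent of their bound.

Put $r_0=\|z_0\|$, and redefine $z_k=v_k=0$ for k ≤ 0. Then v = −Az + ζ on ℤ, where ζ is supported on {1,2} and $\|\zeta_k\|\le Cr_0$.

For an integer T ≥ max(2, 2κ), to be fixed later, set

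$$R^2=\sup_{m\in\mathbb Z}\frac1T\sum_{k=m+1}^{m+T}\|z_k\|^2<\infty.$$

In particular, $\|z_k\|\le\sqrt T R$ for all k.

**Step 2: a slow cutoff.** Fix n ∈ ℤ and define

$$\rho_k=\min\Big\{1,\frac{(k-n)_+}T\Big\},\qquad\chi_k=\prod_{l\le k}\Big(1-\frac{\rho_l^2}T\Big),\qquad\omega_k=\frac{\rho_k\chi_k}{\sqrt T}.$$

Both ρ and χ are (1/T)-Lipschitz. Moreover:

- $\chi_k=1$ for k ≤ n;
- $\chi_k\ge1/16$ for k ≤ n + 2T;
- $\chi_k\le e^{1-(k-n)/T}$ for k ≥ n.

Splitting into blocks of length T and applying Cauchy–Schwarz gives

$$\sum_{k>n}\chi_k^{1/2}\|z_{k-i}\|\|z_{k-j}\|\le CTR^2\qquad(i,j\in\mathbb Z).\tag{9}$$

Put u = χz and p = ωz. Both belong to ℓ².

**Step 3: a lower bound from convexity.** Consider $W_{kl}=\chi_k\chi_lM_{k-l}$ for k, l ≥ 1. Its kth row sum is at least

$$\chi_k\Big(\mu\chi_k+\sum_{l\in\mathbb Z}M_{k-l}(\chi_l-\chi_k)\Big).$$

For k ≤ n this is nonnegative, because $\chi_l\le\chi_k$. For k > n it is at least

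$$\chi_k(\mu\chi_k-C/T)\ge-C'T^{-3/2}\chi_k^{1/2},$$

since the left side is negative only when $\chi_k<C/(\mu T)$. The same bounds hold for column sums, and with N in place of M.

Add $C'T^{-3/2}\chi_k^{1/2}$ to the diagonal entries with k > n. All row and column sums are now nonnegative. Lemma 3, the inequalities f, g ≥ 0, and (9) give

$$\langle\chi v,\Pi u\rangle\ge-C'T^{-3/2}\sum_{k>n}\chi_k^{1/2}\langle v_k,z_k\rangle\ge-CT^{-1/2}R^2-C\sqrt T\,r_0R.\tag{10}$$

**Step 4: commuting the cutoff with A.** We have

$$\chi_kv_k=-(Au)_k+\sum_{i=1}^2(\chi_{k-i}-\chi_k)A_iz_{k-i}+\chi_k\zeta_k.$$

For k > n and i ∈ {1,2}, the definition of χ gives

$$\chi_{k-i}-\chi_k=\frac iT\rho_{k-i}^2\chi_{k-i}+O(\chi_k/T^2).$$

Since ρ is (1/T)-Lipschitz, for every l we get

$$\big|(\chi_{k-i}-\chi_k)\chi_l-i\,\omega_{k-i}\omega_l\big|\le C\chi_k\frac{1+|k-l|}{T^2}.$$

For k ≤ n the left side is zero. Pair the expression for χv with Πu, and bound the errors by (4) and (9). This yields

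$$\langle\chi v,\Pi u\rangle\le-D(u)-B(p)+CR^2/T+C\sqrt T\,r_0R.\tag{11}$$

**Step 5: localizing D.** We use the IMS localization identity [5]. Write $D(u)=\sum_{k,l}\langle\Lambda_{k-l}u_l,u_k\rangle$, where Λ = Π\*A. By (4), $\sum_j|j|\|\Lambda_j\|\le C$.

Let $\alpha_k=\sqrt{\kappa/T}\,\rho_k$ and $\beta_k=(1-\alpha_k^2)^{1/2}$. Then $\alpha u=\sqrt\kappa\,p$, and

$$D(u)-\kappa D(p)-D(\beta u)=\sum_{k,l}(1-\alpha_k\alpha_l-\beta_k\beta_l)\langle\Lambda_{k-l}u_l,u_k\rangle.$$

Since $\alpha_k^2\le1/2$, we have $|\beta_k-\beta_l|\le|\alpha_k-\alpha_l|$. Hence

$$0\le1-\alpha_k\alpha_l-\beta_k\beta_l=\tfrac12(\alpha_k-\alpha_l)^2+\tfrac12(\beta_k-\beta_l)^2\le\frac{\kappa|k-l|}{T^2}.$$

This factor vanishes unless max(k,l) > n. Using (9) and D(βu) ≥ 0, we obtain

$$D(u)\ge\kappa D(p)-CR^2/T.\tag{12}$$

**Step 6: conclusion.** Inequalities (10)–(12) and Proposition 4(iii) give

$$\frac{c}{256\,T}\sum_{k=n+T+1}^{n+2T}\|z_k\|^2\le c\|p\|^2\le CT^{-1/2}R^2+C\sqrt T\,r_0R.$$

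Take the supremum over n. Then fix T, depending only on γ, so that $CT^{-1/2}\le c/512$. It follows that $R\le C r_0$, and so $\|z_k\|\le C_\gamma r_0$ for all k. ∎

## 6. Weak convergence

We prove Theorem 1(c). By part (a), the trajectory is bounded. In the original, uncentered coordinates, put

$$\eta_k=v_k+Kz_k=A_1(z_k-z_{k-1})+A_2(z_k-z_{k-2}).\tag{13}$$

**Summability.** Center (8) at any saddle point $z^\star$. All terms on its left side are then nonnegative. Since K is skew, $\langle v_k+Kz^\star,z_k-z^\star\rangle=\langle\eta_k,z_k-z^\star\rangle$. Thus

$$\sum_k\langle\eta_k,z_k-z^\star\rangle\quad\text{converges}.\tag{14}$$

If θ > 0, then (8) and Proposition 4(ii) also give $\sum_k\|y_k-y_{k-1}\|^2<\infty$.

To treat x in this case, apply (8) to the admissible pair $M'=1$, $N'=1+(1-\theta)\bar d$. Its cross coefficient in (5) is $d^2(1-\theta(1-\theta)w)$. Its symbol is therefore at least

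$$S^2\big(\tfrac12X^2-Y^2-2XY\big)\ge S^2\big(\tfrac14X^2-5Y^2\big).$$

It follows that $\sum_k\|x_k-x_{k-1}\|^2<\infty$. So for θ > 0, we have $z_k-z_{k-1}\to0$ and $\eta_k\to0$.

**Cluster points.** By part (b) and weak lower semicontinuity, every weak cluster point of $\bar z_n$ is a saddle point. For θ > 0 the same holds for $z_k$, because

$$\mathcal L(x_k,y')-\mathcal L(x',y_k)\le\langle\eta_k,z_k-z'\rangle\to0.$$

**Uniqueness.** Let Δ be the difference of two weak cluster points of $\bar z_n$, or of two weak cluster points of $z_k$ when θ > 0. Subtracting the two series (14) shows that $\sum_k\langle\eta_k,\Delta\rangle$ converges. By (13), the sequence

$$\langle(A_1+A_2)z_n+A_2z_{n-1},\Delta\rangle$$

converges. Hence $\langle(A_1+2A_2)\bar z_n,\Delta\rangle$ converges. When θ > 0, so does $\langle(A_1+2A_2)z_n,\Delta\rangle$.

Evaluating the limit at the two cluster points gives

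$$0=-\langle(A_1+2A_2)\Delta,\Delta\rangle=\|\Delta\|^2+(1-\theta)\langle L\Delta_x,\Delta_y\rangle\ge\Big(1-\frac{\sqrt\gamma}2\Big)\|\Delta\|^2.$$

Thus Δ = 0. ∎

## 7. Sharpness

We regard complex spaces as real Hilbert spaces. Given frequencies $t_m\in(0,\pi)$ and real numbers $c_m,\ell_m$, put

$$\Gamma(s)=(c_me^{it_ms})_m,\qquad L=\operatorname{diag}(i\ell_m),\qquad x_k=\Gamma(k),\qquad y_k=\Gamma(k-\tfrac12).$$

Define $a_k$ and $b_k$ by the formulas in (2), with θ = 0. Their mth coordinates are $i(\ell_m-2\sin(t_m/2))$ times those of Γ(k − 1/2) and Γ(k − 1), respectively. Hence

$$\langle a_k,x_{k+j}\rangle=\langle b_k,y_{k+j}\rangle=o_j:=\sum_m\nu_m\sin\big((j+\tfrac12)t_m\big),\tag{15}$$

where $\nu_m=(\ell_m-2\sin(t_m/2))c_m^2$.

### Proof of Theorem 2(a)

Choose q ≡ 2 (mod 4), q ≥ 6, so large that $t_\pm=\pi/2\pm\pi/q$ satisfy $2\sin(t_\pm/2)<\sqrt\gamma$. Take $\ell_\pm=\sqrt\gamma$, and choose $c_\pm$ so that $\nu_\pm=1$.

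Both frequencies are multiples of 2π/q, so the sequences have period q. By (15),

$$o_j=2\sin\frac{(2j+1)\pi}4\,\cos\frac{(2j+1)\pi}{2q}.$$

Thus $o_0>0$, $|o_j|<o_0$ for 1 ≤ j ≤ q − 2, and $o_{q-1}=-o_0$.

Let $P_x=\operatorname{conv}\{x_k\}$ and $P_y=\operatorname{conv}\{y_k\}$. Each set of vertices has mean zero. Each spans ℝ⁴, since the four characters $e^{\pm it_\pm k}$ are distinct. So both polytopes contain 0 in their interiors.

The strict inequalities for $o_j$ say that $a_k$ and $b_k$ lie in the interiors of the normal cones at $x_k$ and $y_k$. This is the nondegeneracy condition, and it persists under small perturbations.

*The game.* Take $f=\iota_{P_x}+\langle c,\cdot\rangle$ and $g=\iota_{P_y}$, where ι denotes the indicator function. For small c ≠ 0 and small θ ≥ 0, the periodic sequence still satisfies (2). After absorbing $x_{-1}$ into $y_0$, it is a trajectory of (1).

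Its averages tend to 0, so their duality gap tends to $-\min_{P_x}\langle c,\cdot\rangle>0$. Since L is invertible, translating y removes the linear term and leaves a bilinear game.

*Exponential growth.* For λ > 1, take instead

$$x_k=\lambda^k\Gamma(k),\qquad y_k=\lambda^k\Gamma(k-\tfrac12).$$

Let $U=\operatorname{diag}(e^{it_\pm})$. The formulas in (2) give $a_k=(\lambda U)^ka$ and $b_k=(\lambda U)^kb$, where a and b depend continuously on (λ,θ). For (λ,θ) near (1,0), the vector a is normal to $P_x$ at Γ(0), and $\alpha:=\langle a,\Gamma(0)\rangle>0$.

Let $j_x$ be the gauge of $P_x$, and put $f=\frac\alpha2j_x^2$. Then

$$\langle a,x\rangle\le\alpha j_x(x)\le f(x)+\alpha/2,$$

with equality at Γ(0). Hence $a\in\partial f(\Gamma(0))$. Since f is U-invariant and positively 2-homogeneous, $a_k\in\partial f(x_k)$ for all k. Define g from $P_y$ and b in the same way.

Both functions are nonnegative and vanish only at 0, so 0 is the unique saddle point. The trajectory and its averages grow exponentially. ∎

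### Proof of Theorem 2(b)

Fix ε > 0 and put $\beta=1/(10\sqrt\varepsilon)$. We first construct a problem with ‖L‖² = 2 and saddle point 0, together with a trajectory satisfying

$$\|z_0\|\le2,\qquad\|z_n\|\ge\beta,\qquad\|\bar z_n\|\ge\beta/2\tag{16}$$

for some n. The construction has three components.

*First component.* Let $\Omega=\{\zeta\in\mathbb C:|\operatorname{Re}\zeta|+|\operatorname{Im}\zeta|<1\}$. Consider the Riemann map from the unit disc onto Ω that fixes 0 and has positive derivative there. By symmetry, it has real coefficients and maps (0,1) onto (0,1). Dilating its argument and truncating its Taylor series gives a real polynomial

$$\Phi(\zeta)=\sum_{m\ge1}\nu_m\zeta^m$$

that maps the closed disc into Ω, with Φ(1) arbitrarily close to 1.

Take $t_m=\pi/2-m\vartheta$ for small ϑ > 0. Put $\ell_m=\sqrt2$ if $\nu_m>0$, and $\ell_m=0$ otherwise. Suitable amplitudes $c_m$ then realize the coefficients $\nu_m$ in (15), and

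$$o_j=\operatorname{Im}\big[e^{i(2j+1)\pi/4}\,\Phi(e^{-i\vartheta(j+1/2)})\big]\le1/\sqrt2.$$

As ϑ → 0, we have $o_0\to\Phi(1)/\sqrt2$. We may therefore fix Φ and ϑ so that

$$o_0\ge1/2,\qquad o_j\le o_0+\varepsilon\quad\text{for all }j.$$

Multiply Γ by $(50\varepsilon n)^{-1/2}$, with n so large that this component of $z_0$ has norm at most 1. This component then satisfies

$$\langle a_k,x_l-x_k\rangle\le\frac1{50n},\qquad\langle a_k,x_k\rangle\ge\frac{\beta^2}n.\tag{17}$$

*Second component.* In $L^2([0,1];\mathbb C)$, let L be multiplication by $2i\sqrt{1+1/n}\,\sin(t/2)$. Then ‖L‖² ≤ 2. Put

$$x_k(t)=(1+1/n)^{-k}e^{ikt},\qquad y_k(t)=(1+1/n)^{-(k-1/2)}e^{i(k-1/2)t}.$$

The formulas in (2) give $a_k=x_k/n$ and $b_k=y_k/n$. Also $\|x_0\|^2+\|y_0\|^2\le3$. For distinct k, l ∈ [1,n],

$$\|x_k-x_l\|^2\ge2e^{-2}\Big(1-\frac{\sin(k-l)}{k-l}\Big)\ge2e^{-2}(1-\sin1)>\frac1{25}.$$

With $f_k=\|x_k\|^2/(2n)$, this component therefore satisfies

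$$\langle a_k,x_l-x_k\rangle\le f_l-f_k-\frac1{50n}\quad(k\ne l),\qquad\langle a_k,x_k\rangle\ge f_k\ge0.\tag{18}$$

Now take the direct sum of the two components. Adding (17) and (18) gives, for k, l ∈ [1,n],

$$f_k+\langle a_k,x_l-x_k\rangle\le f_l,\qquad f_k-\langle a_k,x_k\rangle\le-\beta^2/n.\tag{19}$$

The same argument gives (19) for $(y_k,b_k)$, with numbers $g_k\ge0$.

*Third component.* Add a real primal coordinate ξ on which L acts as zero, and put $\xi_k=\beta k/n$. Define

$$
\begin{aligned}
f(x,\xi)&=\Big(\max_{1\le k\le n}\{f_k+\langle a_k,x-x_k\rangle\}+\frac\beta n(\beta-\xi)\Big)_+,\\
g(y)&=\Big(\max_{1\le k\le n}\{g_k+\langle b_k,y-y_k\rangle\}\Big)_+.
\end{aligned}
$$

By (19), these nonnegative convex functions vanish at 0, so 0 is a saddle point. Again by (19), the kth affine piece is active at the kth point. Hence

$$(a_k,-\beta/n)\in\partial f(x_k,\xi_k),\qquad b_k\in\partial g(y_k).$$

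Since $\xi_{k-1}-\xi_k=-\beta/n$, the sequence satisfies (2) up to time n. The ξ coordinate gives (16).

*A single unbounded trajectory.* For each m ≥ 1, take the example above with $\beta=4^m$. Scale its trajectory by $2^{-m}$, replacing f by $4^{-m}f(2^m\cdot)$ and likewise g. Form the Hilbert direct sum of these problems.

The summed functions are nonnegative, convex, lower semicontinuous and zero at 0. The coupling has norm √2, the initial point is square summable, and (1) acts componentwise. In component m, some iterate has norm at least $2^m$, and some average has norm at least $2^{m-1}$. Thus both the iterates and the averages are unbounded. ∎

## 8. What is not settled

For the Chambolle–Pock method, the constant 2 is optimal at θ = 1/2 by [3], and in the limit θ → 0 by Theorem 2(a). For a fixed θ ∈ (0,1/2), we only locate the threshold between 2 and 4/(1+2θ). The endpoint example in Theorem 2(b) is infinite-dimensional. We have not optimized the constants in Theorem 1.

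## References

1. K. J. Arrow, L. Hurwicz, H. Uzawa. *Studies in Linear and Non-linear Programming.* Stanford University Press, 1958.
2. J. P. Bailey, G. Gidel, G. Piliouras. Finite regret and cycles with fixed step-size via alternating gradient descent-ascent. COLT, 2020.
3. S. Banert, M. Upadhyaya, P. Giselsson. The Chambolle–Pock method converges weakly with θ > 1/2 and τσ‖L‖² < 4/(1+2θ). arXiv:2309.03998.
4. A. Chambolle, T. Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. *J. Math. Imaging Vision* 40, 2011.
5. H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon. *Schrödinger Operators.* Springer, 1987.
6. B. Goujaud, A. Taylor, A. Dieuleveut. Provable non-accelerations of the heavy-ball method. arXiv:2307.11291.
7. B. He, S. Xu, X. Yuan. On convergence of the Arrow–Hurwicz method for saddle point problems. *J. Math. Imaging Vision* 64, 2022.
8. B. He, Y. You, X. Yuan. On the convergence of primal-dual hybrid gradient algorithm. *SIAM J. Imaging Sci.* 7, 2014.
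9. L. Lessard, B. Recht, A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. *SIAM J. Optim.* 26, 2016.
10. J. Liang, J. Fadili, G. Peyré. Local linear convergence analysis of Primal–Dual splitting methods. arXiv preprint, May 2017.
11. *LongTails: Automated Research in Optimization.* arXiv:2611.13872, 2026.
12. T. Nan, G. Iyengar, C. Kroer, S. Das Gupta. AltGDA achieves global O(1/T) ergodic convergence in matrix games. arXiv:2609.32995, 2026.
13. M. Upadhyaya. The Chambolle–Pock method converges weakly with 0 < θ ≤ 1/2 and τσ‖L‖² < 4θ(2−θ)/(1−2θ+9θ²−4θ³). arXiv:2604.06423, 2026.
14. J. C. Willems, R. W. Brockett. Some new rearrangement inequalities having application in stability analysis. *IEEE Trans. Automat. Control* 13, 1968.
15. G. Zames, P. L. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM J. Control* 6, 1968.
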